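\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\newcommand{\QMA}{\operatorname{QMA}}
\newcommand{\PAR}{\operatorname{PAR}}
\newcommand{\MOD}{\operatorname{MOD}}
\newcommand{\IP}{\operatorname{IP}}
\newcommand{\MAJ}{\operatorname{MAJ}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}

\title{QMA Query Complexity of Parity via Approximate Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a Boolean function $f$, let $\QMA_w(f)$ be the least number of quantum queries needed to verify $f(x)=1$ from an untrusted witness of $w$ qubits, and put $\QMA(f)=\min_w(w+\QMA_w(f))$. For the parity of $n$ bits, the known bounds on the latter quantity are $\Omega(\sqrt n)$ and $O(n^{2/3})$. We prove that $\QMA_w(\PAR_n)=\Theta(n/\sqrt w)$ for all $1\le w\le n$. In particular, $\QMA(\PAR_n)=\Theta(n^{2/3})$, which closes the gap left by Dall'Agnol, Gur, Roy Moulik, and Thaler [Quantum 6 (2022), 834]. The lower bound extends to every function of linear average sensitivity and to majority. Its proof replaces the $n$ coordinate matchings of the hypercube by operators adapted to the witnesses. We also consider algorithms that compute parity with bounded error on a $\frac12+\varepsilon$ fraction of the inputs. We raise the lower bound of Aaronson, Ambainis, Balodis, and Bavarian from $\Omega(n/\log(1/\varepsilon))$ to $\Omega(n/\sqrt{\log(1/\varepsilon)})$ for randomized algorithms, and for quantum algorithms that succeed on a whole parity class. In the latter case the bound is sharp.
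\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and let $Q_n$ be the hypercube on $\{0,1\}^n$. The weight of a vertex $x$ is $|x|$, its neighbor in direction $i$ is $x^{(i)}$, and $\PAR_n(x)=|x|\bmod 2$. The sensitivity $s(f,x)$ of a Boolean function $f$ at $x$ is the number of $i$ with $f(x^{(i)})\ne f(x)$. A \emph{$(w,T)$-verifier} is a quantum algorithm that receives a witness of $w$ qubits, makes $T$ queries to $x$, and accepts or rejects. It \emph{verifies} $f$ if some witness is accepted with probability at least $2/3$ when $f(x)=1$, and every witness is rejected with probability at least $2/3$ when $f(x)=0$. Define
\begin{equation}
 \QMA_w(f)=\min\{T:\text{some $(w,T)$-verifier verifies }f\}.
 \label{eq:def-qma}
\end{equation}
The \emph{QMA query complexity} of $f$ is $\QMA(f)=\min_{w\ge0}(w+\QMA_w(f))$.

Raz and Shpilka~\cite{RaSh2004} showed that $\QMA(f)=\Omega(n)$ for a random function, and that the negation of OR has complexity $\Theta(\sqrt n)$. The usual way to treat a specific function is to remove the witness; see, for example, Sherstov and Thaler~\cite{ShTh2019}. One reduces the error to $2^{-w-2}$ by the method of Marriott and Watrous~\cite{MaWa2005}, and runs the verifier on the maximally mixed state. By~\cite{BBCMW2001}, this produces a polynomial of degree $O((w+1)T)$ whose sign represents $f$. Since degree $n$ suffices for every function, the method cannot prove more than $w+T=\Omega(\sqrt n)$. For parity it proves exactly that. In the other direction, Dall'Agnol, Gur, Roy Moulik, and Thaler~\cite{DGRT2022} found a sublinear verifier for parity. Their work left the gap
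$$
 \Omega(n^{1/2})\le \QMA(\PAR_n)\le O(n^{2/3}).
$$

We close this gap by determining the whole tradeoff between witness length and queries.

\begin{theorem}\label{thm:parity-intro}
For all integers $n\ge1$ and $w\ge0$,
$$
 \QMA_w(\PAR_n)\ge\frac{n}{3200\sqrt{w+1}}.
$$
Moreover, $\QMA_w(\PAR_n)=\Theta(n/\sqrt w)$ uniformly for $1\le w\le n$, and
$$
 \QMA(\PAR_n)=\Theta(n^{2/3}).
$$
\end{theorem}

To our knowledge, no lower bound of larger order than $\sqrt n$ was previously available for the QMA query complexity of an explicit Boolean function of $n$ bits.

The proof has a loose parallel in the work of Hong, Wu, and Xia~\cite{HoWX2026} on graph sensitivity. They compare a Cartesian product of $k$ factors with $Q_k$ in both directions. A binary map on each factor lifts a construction from $Q_k$ to the product. Conversely, one perfect matching in each direction splits the product into cubes, where Huang's theorem~\cite{Huang2019} applies. The answer therefore depends only on the number of factors.

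The verifier of~\cite{DGRT2022} can be read as such a lift. Regard $Q_n$ as a product of $w$ smaller cubes, take parity as the binary map on each factor, and lift Grover search from $Q_w$. For the converse we need a matching in each direction. The coordinate matchings of $Q_n$ are unsuitable, because they leave the set of accepted inputs and take no account of the witnesses. We construct Hermitian operators $U_1,\ldots,U_n$ to take their place, which we call \emph{approximate matchings}. On average over $i$, the operator $U_i$ nearly fixes the joint state of input and witness, and it acts on queries nearly as the flip of the $i$-th bit does. The error per query is $O(\sqrt w/n)$, as in a product of $w$ factors. This construction is the new ingredient of the proof.

The argument uses little about parity. It needs only a large set of accepted inputs with many rejected neighbors.

\begin{theorem}\label{thm:sensitive-intro}
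For every $\gamma\in(0,1]$ there is $c_\gamma>0$ with the following property. Let $f:\{0,1\}^n\to\{0,1\}$, and let $A\subseteq f^{-1}(1)$ satisfy
$$
 |A|\ge2^{n-d}\quad\text{and}\quad\frac1{|A|}\sum_{x\in A}s(f,x)\ge\gamma n.
$$
Then $\QMA_w(f)\ge c_\gamma n/\sqrt{w+d+1}$ for every $w\ge0$.
\end{theorem}

Let $\MOD_{q,n}$ be the indicator of $|x|\equiv0\pmod q$. For even $n$, let $\IP_n(x)=x_1x_2+\cdots+x_{n-1}x_n\bmod2$, and for odd $n$, let $\MAJ_n$ be the majority function. Theorem~\ref{thm:sensitive-intro} and the lift give the following values.

\begin{theorem}\label{thm:examples-intro}
Every Boolean function of $n$ bits with average sensitivity $\Omega(n)$ has QMA query complexity $\Omega(n^{2/3})$. For fixed $q\ge2$,
$$
 \QMA(\MOD_{q,n})=\Theta(n^{2/3})\quad\text{and}\quad\QMA(\IP_n)=\Theta(n^{2/3}),
$$
while $\Omega(n^{2/3})\le\QMA(\MAJ_n)\le O(n^{2/3}\log^{1/3}n)$.
\end{theorem}

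We then turn to vertex sets containing slightly more than half of the cube. In the \emph{weak parity} problem of Aaronson, Ambainis, Balodis, and Bavarian~\cite{AABB2014}, an algorithm has no witness, and must compute parity with bounded error on a $\frac12+2^{-L}$ fraction of the inputs. They gave a randomized algorithm with $O(n/L^{0.246})$ queries, a quantum algorithm with $O(n/\sqrt L)$ queries, and the lower bound $\Omega(n/L)$ in both models. Huang's theorem adds the lower bound $\Omega(\sqrt n)$; in the quantum model one uses its spectral form as in~\cite{ABKRT2021}. The next result improves both lower bounds whenever $L\to\infty$ and $L=o(n)$.

\begin{theorem}\label{thm:weak-intro}
Let $1\le L\le n$ be integers, and let $W\subseteq\{0,1\}^n$ have at least $2^{n-1}+2^{n-L}$ elements. Suppose that an algorithm makes at most $T$ queries and outputs $\PAR_n(x)$ with probability at least $2/3$ for every $x\in W$. Then $T\ge n/(3400\sqrt L)$ in each of the following cases:
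\begin{enumerate}
 \item[$(i)$] the algorithm is randomized;
 \item[$(ii)$] the algorithm is quantum and $W$ contains a parity class of $Q_n$.
\end{enumerate}
In case $(ii)$, the order $n/\sqrt L$ is best possible.
\end{theorem}

Theorem~\ref{thm:weak-intro} does not settle the weak parity problem in full. The exact order remains open for randomized algorithms and for unrestricted quantum algorithms.

Section~\ref{sec:prelim} fixes the query model and records the lift and the other tools. Section~\ref{sec:matchings} constructs the approximate matchings and proves Theorem~\ref{thm:parity-intro}. Theorems~\ref{thm:sensitive-intro} and~\ref{thm:examples-intro} are deduced in Section~\ref{sec:sensitive}, and Theorem~\ref{thm:weak-intro} is proved in Section~\ref{sec:weak}. Section~\ref{sec:discussion} comments on the method and lists open problems.

\section{Coordinate matchings and block lifts}\label{sec:prelim}

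Hilbert spaces are finite-dimensional, and inner products are conjugate-linear in the first argument. For Hermitian matrices, $B\preceq C$ means that $C-B$ is positive semidefinite. The norm of a matrix is its operator norm, and $\log$ is the natural logarithm.

A query to $x$ is a unitary operator of the form
\begin{equation}
 O_x=P_0+\sum_{j=1}^n(-1)^{x_j}P_j,
 \label{eq:query}
\end{equation}
where $P_0,\ldots,P_n$ are fixed, mutually orthogonal projections with sum $I$. The standard query $|j,b\rangle\mapsto|j,b\oplus x_j\rangle$ has this form, with $P_j=|j\rangle\langle j|\otimes|-\rangle\langle-|$ for $j\ge1$. On input $x$ and witness $\varphi$, a $(w,T)$-verifier prepares
$$
 V_TO_xV_{T-1}\cdots O_xV_0(\varphi\otimes|0\rangle)
$$
and rejects according to a projection $\Pi$. The unitaries $V_t$ and the projection $\Pi$ do not depend on $x$. We write $R(x,\varphi)$ for the rejection probability. By convexity, an optimal witness can be taken to be a unit vector in $\mathbb C^{2^w}$.

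On $\mathbb C^{\{0,1\}^n}$, define
$$
 X_i|x\rangle=|x^{(i)}\rangle,\quad Z_j|x\rangle=(-1)^{x_j}|x\rangle.
$$
Thus $X_i$ is the adjacency matrix of the perfect matching of $Q_n$ in direction $i$. The matrices $X_i$ commute and fix the uniform vector, and
\begin{equation}
 X_i=(-1)^{\delta_{ij}}Z_jX_iZ_j,
 \label{eq:exact-matching}
\end{equation}
where $\delta_{ij}$ is the Kronecker symbol. For $A\subseteq\{0,1\}^n$, we keep the name $Z_j$ for the restriction of this diagonal matrix to $\mathbb C^A$.

All our upper bounds come from the following lift. For parity it is the verifier of~\cite{DGRT2022}, and we give its short proof for the reader's convenience.

\begin{lemma}\label{lem:lift}
Let $I_1,\ldots,I_k$ partition $[n]$ into blocks of size at most $b$. Suppose that
$$
 f(x)=h\bigl(\tau_1(x_{I_1}),\ldots,\tau_k(x_{I_k})\bigr),
$$
where each $\tau_j$ takes values in $\{0,1\}^c$. Then $\QMA_{ck}(f)=O(b\sqrt k)$.
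\end{lemma}

\begin{proof}
The verifier measures the witness to obtain $y_1,\ldots,y_k\in\{0,1\}^c$, and rejects if $h(y_1,\ldots,y_k)=0$. Otherwise it searches for an index $j$ with $\tau_j(x_{I_j})\ne y_j$, and rejects if it finds one. An index can be tested reversibly with $2b$ queries. Grover search~\cite{Grov1996,BBHT1998} uses $O(\sqrt k)$ tests and finds such an index with probability at least $2/3$ whenever one exists. If $f(x)=1$, the true values of the maps $\tau_j$ are always accepted. If $f(x)=0$, every tuple passing the first check has a false entry.
\end{proof}

We need three standard facts about the matrix logarithm. A density matrix is a positive semidefinite matrix of trace one.

\begin{lemma}\label{lem:log}
Let $M$ and $M'$ be positive definite, and let $\rho$ be a density matrix.
\begin{enumerate}
 \item[$(i)$] If $M\preceq M'$, then $\log M\preceq\log M'$.
 \item[$(ii)$] $\tr(\rho\log M)\le\log\tr(\rho M)$.
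 \item[$(iii)$] If $c>0$ and $c\rho\preceq M$, then $\tr(\rho\log M)\ge\log c-\log\operatorname{rank}\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the operator monotonicity of the logarithm; see~\cite[Chapter~V]{Bhat1997}. Part (ii) is Jensen's inequality in an eigenbasis of $M$. For (iii), let $\lambda_1,\ldots,\lambda_r$ be the positive eigenvalues of $\rho$. For $\delta>0$, part (i) gives
$$
 \tr\bigl(\rho\log(M+\delta I)\bigr)\ge\tr\bigl(\rho\log(c\rho+\delta I)\bigr)
 \ge\log c+\sum_{t=1}^r\lambda_t\log\lambda_t\ge\log c-\log r.
$$
Now let $\delta$ tend to zero.
\end{proof}

Section~\ref{sec:weak} relies on Huang's theorem~\cite{Huang2019} in the following form.

\begin{theorem}\label{thm:huang}
For $\ell\ge1$, every set of more than $2^{\ell-1}$ vertices of $Q_\ell$ contains a vertex with at least $\sqrt\ell$ neighbors in the set.
\end{theorem}

\section{Approximate matchings}\label{sec:matchings}

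Throughout this section, fix a set $A\subseteq\{0,1\}^n$ with $|A|\ge2^{n-d}$, and a unit vector $\varphi_x\in\mathbb C^{2^w}$ for each $x\in A$. Let $m$ be a positive real number with $m\ge w+d$. The formula
$$
 \rho(x,y)=\frac{\langle\varphi_y,\varphi_x\rangle}{|A|},\quad x,y\in A,
$$
defines a density matrix on $\mathbb C^A$ of rank at most $2^w$. It is the state of the first register of $|A|^{-1/2}\sum_{x\in A}|x\rangle\otimes\varphi_x$.

We look for operators on $\mathbb C^A$ that are close to the identity on $\rho$ and nearly satisfy \eqref{eq:exact-matching}. The exact matchings $X_i$ are the partial derivatives of the linear function
$$
 H(a)=\sum_{i=1}^na_iX_i,\quad a\in\mathbb R^n.
$$
The first step is to transfer this function to $\mathbb C^A$. Let $e_1,\ldots,e_n$ be the standard basis of $\mathbb R^n$, let $\mathbf 1$ be the all-one vector, and let $S_j$ be the reflection of $\mathbb R^n$ that negates the $j$-th coordinate.

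\begin{lemma}\label{lem:potential}
There is a smooth function $F$ from $\mathbb R^n$ to the Hermitian matrices on $\mathbb C^A$ with the following properties, for all $a\in\mathbb R^n$ and $j\in[n]$:
\begin{enumerate}
 \item[$(i)$] $F(S_ja)=Z_jF(a)Z_j$;
 \item[$(ii)$] $F(0)=0$ and $\|\partial_jF(a)\|\le1$;
 \item[$(iii)$] $\tr(\rho F(a))\ge\sum_{i=1}^na_i-m$;
 \item[$(iv)$] $\E\tr(\rho F(\sigma g))\le n\sigma^2/2$ for every $\sigma>0$, where $g$ is a standard Gaussian vector in $\mathbb R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a matrix $B$ indexed by $\{0,1\}^n$, let $\mathcal E(B)$ be the matrix indexed by $A$ with entries
$$
 \mathcal E(B)(x,y)=B(x,y)\langle\varphi_y,\varphi_x\rangle.
$$
The map $\mathcal E$ is linear and sends $I$ to $I$. It preserves positive semidefiniteness by the Schur product theorem. Hence
$$
 M(a)=\mathcal E\bigl(e^{H(a)}\bigr)
$$
is positive definite. Put $F(a)=\log M(a)$. This function is smooth, and $F(0)=0$.

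By \eqref{eq:exact-matching}, $H(S_ja)=Z_jH(a)Z_j$. Conjugation by the diagonal matrix $Z_j$ commutes with the exponential, with $\mathcal E$, and with the logarithm. This proves (i).

The matrix $X_j$ commutes with $H(a)$ and has eigenvalues $\pm1$. For real $t$ we therefore have
$$
 e^{-|t|}e^{H(a)}\preceq e^{H(a+te_j)}\preceq e^{|t|}e^{H(a)}.
$$
Applying $\mathcal E$ and then Lemma~\ref{lem:log} (i) gives
$-|t|I\preceq F(a+te_j)-F(a)\preceq|t|I$, which proves (ii).

The uniform unit vector $u$ is an eigenvector of $e^{H(a)}$ with eigenvalue $e^{\sum_ia_i}$. Thus $e^{H(a)}\succeq e^{\sum_ia_i}uu^*$. Since $\mathcal E(uu^*)=2^{-n}|A|\rho$, it follows that
$$
 M(a)\succeq2^{-d}e^{\sum_ia_i}\rho.
$$
Lemma~\ref{lem:log} (iii) gives $\tr(\rho F(a))\ge\sum_ia_i-(d+w)\log2$, and (iii) follows.

Finally, independence of the coordinates of $g$ yields
$$
 \E\,e^{H(\sigma g)}=\prod_{i=1}^n\E\bigl[\cosh(\sigma g_i)I+\sinh(\sigma g_i)X_i\bigr]=e^{n\sigma^2/2}I.
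$$
Hence $\E\tr(\rho M(\sigma g))=e^{n\sigma^2/2}$. Lemma~\ref{lem:log} (ii) and Jensen's inequality now give (iv).
\end{proof}

The approximate matchings are the partial derivatives of a Gaussian average of $F$. Gaussian external fields are a familiar means of reducing correlations in probability measures; see Eldan~\cite{Elda2020}. Operators that nearly satisfy the relations of independent qubits were studied by Chao, Reichardt, Sutherland, and Vidick~\cite{CRSV2017}. What matters here is that the errors of all $n$ directions are bounded together, for each fixed query index $j$.

\begin{lemma}\label{lem:matchings}
For every $\eta>0$, there are Hermitian matrices $U_1,\ldots,U_n$ on $\mathbb C^A$, each of norm at most one, such that
\begin{enumerate}
 \item[$(i)$] $\sum_{i=1}^n\tr\bigl(\rho(I-U_i)^2\bigr)\le2\eta n$;
 \item[$(ii)$] for every $j\in[n]$, the matrices $D_{ij}=U_i-(-1)^{\delta_{ij}}Z_jU_iZ_j$ satisfy
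 $$
  \sum_{i=1}^nD_{ij}^2\preceq\frac{8m}{\eta^2n}I.
 $$
\end{enumerate}
\end{lemma}

\begin{proof}
Take $F$ from Lemma~\ref{lem:potential}, and set
$$
 \sigma=\sqrt{\frac{2m}n},\quad\beta=\frac{2m}{\eta n},\quad\Phi(b)=\E F(b+\sigma g).
$$
By Lemma~\ref{lem:potential} (ii), $F$ has bounded first derivatives and grows at most linearly. Thus $\Phi$ is smooth, and $\partial_j\Phi(b)=\E\,\partial_jF(b+\sigma g)$ is Hermitian of norm at most one.

Consider the real function $h(s)=\tr(\rho\,\Phi(s\mathbf 1))$. Parts (iii) and (iv) of Lemma~\ref{lem:potential} give $h(\beta)\ge n\beta-m$ and $h(0)\le m$. By the mean value theorem, some $s\in(0,\beta)$ satisfies
$$
 h'(s)\ge n-\frac{2m}\beta=(1-\eta)n.
$$
Fix this $s$, and put $U_i=(\partial_i\Phi)(s\mathbf 1)$. Then $\sum_i\tr(\rho(I-U_i))=n-h'(s)\le\eta n$. The eigenvalues of $I-U_i$ lie in $[0,2]$, so $(I-U_i)^2\preceq2(I-U_i)$. This proves (i).

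For (ii), we first bound the second derivatives of $\Phi$. The function $\partial_j\Phi$ is the convolution of the bounded function $\partial_jF$ with a Gaussian density. Differentiating that density gives
$$
 \partial_i\partial_j\Phi(b)=\frac1\sigma\E\bigl[g_i\,\partial_jF(b+\sigma g)\bigr].
$$
The random variables $g_1,\ldots,g_n$ are orthonormal. For $\xi\in\mathbb C^A$, apply Bessel's inequality to each coordinate of the random vector $\partial_jF(b+\sigma g)\xi$. We obtain, for every $b\in\mathbb R^n$,
\begin{equation}
 \sum_{i=1}^n\|\partial_i\partial_j\Phi(b)\xi\|^2
 \le\frac1{\sigma^2}\E\|\partial_jF(b+\sigma g)\xi\|^2
 \le\frac{\|\xi\|^2}{\sigma^2}.
 \label{eq:bessel}
\end{equation}

The vectors $g$ and $S_jg$ have the same distribution, so Lemma~\ref{lem:potential} (i) gives $\Phi(S_jb)=Z_j\Phi(b)Z_j$. Differentiating with respect to $b_i$ at $b=s\mathbf 1$ shows that
$$
 (\partial_i\Phi)(s\mathbf 1-2se_j)=(-1)^{\delta_{ij}}Z_jU_iZ_j.
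$$
Consequently,
$$
 D_{ij}=\int_0^{2s}(\partial_j\partial_i\Phi)(s\mathbf 1-te_j)\,dt.
$$
Mixed partial derivatives commute, so \eqref{eq:bessel} applies to the integrand. Minkowski's inequality yields
$$
 \Bigl(\sum_{i=1}^n\|D_{ij}\xi\|^2\Bigr)^{1/2}\le\frac{2s}\sigma\|\xi\|\le\frac{2\beta}\sigma\|\xi\|.
$$
Each $D_{ij}$ is Hermitian and $(2\beta/\sigma)^2=8m/(\eta^2n)$. This proves (ii).
\end{proof}

The general inequality now follows by a hybrid argument in the manner of Bennett, Bernstein, Brassard, and Vazirani~\cite{BBBV1997}. As in the adversary method~\cite{Amba2002,HoLS2007}, the input is held in an additional register, and the operators $U_i$ act only on that register.

\begin{theorem}\label{thm:general}
For a $(w,T)$-verifier, put
$$
 R_0=\frac1{|A|}\sum_{x\in A}R(x,\varphi_x),\quad
 R_1=\frac1{n|A|}\sum_{x\in A}\sum_{i=1}^nR(x^{(i)},\varphi_x).
$$
Then
$$
 \sqrt{R_1}-\sqrt{R_0}\le\frac72\left(\frac{T\sqrt m}n\right)^{1/3}.
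$$
In particular, if $R_0\le1/3$ and $R_1\ge2/3$, then $T\ge n/(3200\sqrt m)$.
\end{theorem}

\begin{proof}
If $T=0$, then $R_0=R_1$, so assume $T\ge1$. Let $\eta>0$, and take $U_1,\ldots,U_n$ from Lemma~\ref{lem:matchings}. Write $\psi^t(y,\varphi)$ for the state of the verifier just after $V_t$, on input $y$ and witness $\varphi$. Define the unit vectors
$$
 \Psi^t=\frac1{\sqrt{|A|}}\sum_{x\in A}|x\rangle\otimes\psi^t(x,\varphi_x),\quad
 \Psi_i^t=\frac1{\sqrt{|A|}}\sum_{x\in A}|x\rangle\otimes\psi^t(x^{(i)},\varphi_x).
$$
We let $U_i$ act on the first register, and $V_t$ and $\Pi$ on the second. Put
$$
 \Delta_t=\Bigl(\sum_{i=1}^n\|U_i\Psi^t-\Psi_i^t\|^2\Bigr)^{1/2}.
$$
Before any query, $\Psi_i^0=\Psi^0$, and the first register is in the state $\rho$. Lemma~\ref{lem:matchings} (i) gives $\Delta_0\le\sqrt{2\eta n}$.

By \eqref{eq:query}, we have $\Psi^{t+1}=V_{t+1}\mathcal O\Psi^t$ and $\Psi_i^{t+1}=V_{t+1}\mathcal O_i\Psi_i^t$, with the unitaries
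$$
 \mathcal O=I\otimes P_0+\sum_{j=1}^nZ_j\otimes P_j,\quad
 \mathcal O_i=I\otimes P_0+\sum_{j=1}^n(-1)^{\delta_{ij}}Z_j\otimes P_j.
$$
Observe that $U_i\mathcal O-\mathcal O_iU_i=\sum_{j=1}^nD_{ij}Z_j\otimes P_j$. The projections $P_j$ are mutually orthogonal, so Lemma~\ref{lem:matchings} (ii) gives
\begin{align*}
 \sum_{i=1}^n\|(U_i\mathcal O-\mathcal O_iU_i)\Psi^t\|^2
 &=\sum_{j=1}^n\sum_{i=1}^n\|(D_{ij}Z_j\otimes P_j)\Psi^t\|^2\\
 &\le\frac{8m}{\eta^2n}\sum_{j=1}^n\|(Z_j\otimes P_j)\Psi^t\|^2\le\frac{8m}{\eta^2n}.
\end{align*}
Since $U_i$ commutes with $V_{t+1}$,
$$
 U_i\Psi^{t+1}-\Psi_i^{t+1}
 =V_{t+1}\bigl[\mathcal O_i(U_i\Psi^t-\Psi_i^t)+(U_i\mathcal O-\mathcal O_iU_i)\Psi^t\bigr].
$$
The triangle inequality gives $\Delta_{t+1}\le\Delta_t+\sqrt{8m/(\eta^2n)}$, and therefore
\begin{equation}
 \frac{\Delta_T}{\sqrt n}\le\sqrt{2\eta}+\frac{T\sqrt{8m}}{\eta n}.
 \label{eq:hybrid}
\end{equation}

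We now compare the rejection probabilities. The operator $U_i$ commutes with $\Pi$ and has norm at most one, so
$$
 \|\Pi\Psi_i^T\|\le\|U_i\Pi\Psi^T\|+\|U_i\Psi^T-\Psi_i^T\|
 \le\sqrt{R_0}+\|U_i\Psi^T-\Psi_i^T\|.
$$
Taking the root mean square over $i$ gives $\sqrt{R_1}\le\sqrt{R_0}+\Delta_T/\sqrt n$. Put $\theta=T\sqrt m/n$, and choose $\eta=2\theta^{2/3}$. The right-hand side of \eqref{eq:hybrid} becomes $(2+\sqrt2)\theta^{1/3}\le\frac72\theta^{1/3}$, as required. The last assertion follows from
$$
 \left(\frac27\Bigl(\sqrt{2/3}-\sqrt{1/3}\Bigr)\right)^3>\frac1{3200}.
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity-intro}]
Suppose that a $(w,T)$-verifier verifies $\PAR_n$. Let $A$ be the set of odd vertices, so that we may take $d=1$ and $m=w+1$. For $x\in A$, choose $\varphi_x$ with $R(x,\varphi_x)\le1/3$. Every neighbor of $x$ is even, and hence $R(x^{(i)},\varphi_x)\ge2/3$. Theorem~\ref{thm:general} gives $T\ge n/(3200\sqrt{w+1})$.

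For $1\le w\le n$, partition $[n]$ into $w$ blocks of size at most $\lceil n/w\rceil$, and let each $\tau_j$ be parity. Lemma~\ref{lem:lift} gives $\QMA_w(\PAR_n)=O(n/\sqrt w)$. The choice $w=\lceil n^{2/3}\rceil$ shows that $\QMA(\PAR_n)=O(n^{2/3})$. Conversely, if $w\le n^{2/3}$, then the lower bound forces $T=\Omega(n^{2/3})$.
\end{proof}

\section{Functions of large average sensitivity}\label{sec:sensitive}

When only a fraction of the neighbors are rejected, we first make the error of the verifier small compared with that fraction.

\begin{proof}[Proof of Theorem~\ref{thm:sensitive-intro}]
Take a $(w,T)$-verifier for $f$, and choose $\varphi_x$ with $R(x,\varphi_x)\le1/3$ for each $x\in A$. Let $r$ be the least odd integer with $e^{-r/18}\le\gamma/16$. Form an $(rw,rT)$-verifier by running $r$ copies on separate witness registers and taking the majority. On the witness $\varphi_x^{\otimes r}$ the runs are independent. By Hoeffding's inequality, this witness is rejected with probability at most $\gamma/16$ on input $x$, and with probability at least $15/16$ on every input in $f^{-1}(0)$.

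For the new verifier and the witnesses $\varphi_x^{\otimes r}$, we thus have $R_0\le\gamma/16$ and $R_1\ge15\gamma/16$. Hence $\sqrt{R_1}-\sqrt{R_0}\ge\sqrt\gamma/2$. Theorem~\ref{thm:general}, with $m=r(w+d+1)$, gives
$$
 \frac{r^{3/2}\,T\sqrt{w+d+1}}n\ge\left(\frac{\sqrt\gamma}7\right)^3.
$$
So $c_\gamma=(\gamma/r)^{3/2}/343$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples-intro}]
If the hypotheses of Theorem~\ref{thm:sensitive-intro} hold with fixed $\gamma$ and $d=O(\log n)$, then $w\le n^{2/3}$ forces $\QMA_w(f)=\Omega(n^{2/3})$. It therefore suffices, for each lower bound, to exhibit a suitable set $A$.

Suppose that $2^{-n}\sum_xs(f,x)\ge\alpha n$ for a fixed $\alpha>0$, and put $A=f^{-1}(1)$. Each edge across which $f$ changes has exactly one endpoint in $A$. Thus $\sum_{x\in A}s(f,x)\ge\alpha n2^{n-1}$. It follows that $|A|\ge\alpha2^{n-1}$, and that the mean sensitivity on $A$ is at least $\alpha n/2$. This proves the first assertion. It applies to $\IP_n$, whose average sensitivity is $n/2$.

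For $\MOD_{q,n}$ with $n\ge q$, let $A$ be the set of accepted inputs. Any assignment to the first $n-q+1$ coordinates extends to a point of $A$. Hence $|A|\ge2^{n-q+1}$, and every point of $A$ has sensitivity $n$. For $\MAJ_n$, let $A$ be the layer of weight $(n+1)/2$. It has at least $2^n/(n+1)$ points, each of sensitivity $(n+1)/2$.

For the upper bounds, apply Lemma~\ref{lem:lift} with $k$ blocks of size $O(n/k)$. For $\MOD_{q,n}$, let $\tau_j$ record the weight of the block modulo $q$. For $\IP_n$, keep each pair of variables in one block, and let $\tau_j$ be the contribution of that block. In both cases take $k=\lceil n^{2/3}\rceil$. For $\MAJ_n$, let $\tau_j$ record the weight of the block in $O(\log n)$ bits, and take $k=\lceil(n/\log n)^{2/3}\rceil$.
\end{proof}

\section{Parity on more than half of the cube}\label{sec:weak}

Let $W$ and $L$ be as in Theorem~\ref{thm:weak-intro}. The quantum case is an instance of Theorem~\ref{thm:general} without a witness.

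\begin{proof}[Proof of Theorem~\ref{thm:weak-intro} (ii)]
By symmetry, assume that $W$ contains every odd vertex. The set $A$ of even vertices of $W$ then has at least $2^{n-L}$ elements. Regard the algorithm as a $(0,T)$-verifier that rejects when its output is $1$. Then $R_0\le1/3$ and $R_1\ge2/3$, so Theorem~\ref{thm:general} with $m=L$ gives $T\ge n/(3200\sqrt L)$.

Sharpness is shown by the algorithm of~\cite{AABB2014}. Split $[n]$ into $L$ nonempty blocks of size at most $\lceil n/L\rceil$, and compute the OR of the block parities by Grover search. This takes $O(n/\sqrt L)$ queries. The OR equals $\PAR_n$ on all odd vertices, and on the $2^{n-L}$ vertices whose blocks are all even.
\end{proof}

For randomized algorithms, we use the cube partition of~\cite{HoWX2026} directly. For $K\subseteq[n]$, let $Q(x,K)$ be the set of vertices that agree with $x$ outside $K$. The matchings in the directions of $K$ partition $Q_n$ into cubes of this form. Call a cube \emph{heavy} if more than half of its vertices belong to $W$.

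We need a heavy cube on which the algorithm spends only a proportional share of its queries. The next lemma supplies a family of heavy cubes whose direction sets are spread, in the sense used by Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ2021}.

\begin{lemma}\label{lem:spread}
Suppose that $4L\le n$. There are a vertex $x$, an integer $\ell$ with $L\le\ell\le2L$, and a nonempty family $\mathcal F$ of $\ell$-subsets of $[n]$ such that
\begin{enumerate}
 \item[$(i)$] $Q(x,K)$ is heavy for every $K\in\mathcal F$;
 \item[$(ii)$] a uniformly random $K\in\mathcal F$ satisfies $\Pr[B\subseteq K]\le(8\ell/n)^{|B|}$ for every $B\subseteq[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_t$ be the maximum, over all vertices $y$, of the number of $t$-sets $K$ for which $Q(y,K)$ is heavy. Fix $K$, and suppose that a fraction $p$ of the cubes in its partition are heavy. Then $|W|/2^n\le(1+p)/2$, so $p\ge2^{-L}$. Averaging over $y$ gives
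$$
 2^{-L}\le N_t\Big/\binom nt\le1\quad\text{for }0\le t\le n.
$$

Choose $\ell\in\{0,\ldots,2L\}$ to maximize $2^\ell N_\ell/\binom n\ell$. The value at $2L$ is at least $2^L$, and hence $\ell\ge L$. Since $\ell\le n/2$, maximality gives, for $0\le b\le\ell$,
\begin{equation}
 \frac{N_{\ell-b}}{N_\ell}\le2^b\binom n{\ell-b}\Big/\binom n\ell
 \le\left(\frac{2\ell}{n-\ell}\right)^b\le\left(\frac{4\ell}n\right)^b.
 \label{eq:maximality}
\end{equation}
Let $x$ attain $N_\ell$, and let $\mathcal F$ consist of the $\ell$-sets $K$ for which $Q(x,K)$ is heavy.

Assertion (ii) is trivial when $|B|>\ell$, so let $|B|=b\le\ell$. If $B\subseteq K\in\mathcal F$, then $Q(x,K)$ is the disjoint union of the $2^b$ cubes $Q(y,K\setminus B)$ with $y\in Q(x,B)$. At least one of them is heavy. Thus at most $2^bN_{\ell-b}$ members of $\mathcal F$ contain $B$, and \eqref{eq:maximality} gives (ii).
\end{proof}

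\begin{proof}[Proof of Theorem~\ref{thm:weak-intro} (i)]
View the algorithm as a random decision tree of depth at most $T$, in which no path queries a variable twice. If $y$ and $y^{(i)}$ both belong to $W$, then their probabilities of output $1$ differ by at least $1/3$. A tree that does not query $i$ on input $y$ gives the same output on both. Therefore
\begin{equation}
 \Pr[\text{the tree queries $i$ on input $y$}]\ge\frac13\quad\text{whenever }y,y^{(i)}\in W.
 \label{eq:must-query}
\end{equation}
Together with Theorem~\ref{thm:huang}, this gives $T\ge\sqrt n/3$. That is enough when $4L>n$, so assume $4L\le n$.

Take $x$, $\ell$, and $\mathcal F$ from Lemma~\ref{lem:spread}, and put $j=\lceil600T\ell/n\rceil\ge1$. Call a tree \emph{$K$-deep} if it queries at least $j$ variables of $K$ on some input in $Q(x,K)$.

Fix a tree. If it is $K$-deep, record the times of the first $j$ queries to $K$ on such an input, together with their answers. All other queries made up to the last recorded time are answered according to $x$. The record therefore determines the set $B$ of these $j$ variables without reference to $K$, and $B\subseteq K$. There are at most $\binom Tj2^j$ records. By Lemma~\ref{lem:spread} (ii),
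$$
 \Pr_{K\in\mathcal F}[\text{the tree is $K$-deep}]
 \le\binom Tj\left(\frac{16\ell}n\right)^j
 \le\left(\frac{16eT\ell}{jn}\right)^j
 \le\frac{16e}{600}<\frac1{12}.
$$
Hence there is $K\in\mathcal F$ for which the random tree is $K$-deep with probability less than $1/12$.

The cube $Q(x,K)$ is heavy. By Theorem~\ref{thm:huang}, it contains a vertex $y\in W$ with $y^{(i)}\in W$ for at least $\sqrt\ell$ indices $i\in K$. For each such $i$, \eqref{eq:must-query} shows that, with probability at least $1/4$, the tree is not $K$-deep and queries $i$ on input $y$. A tree that is not $K$-deep queries at most $j-1$ of these indices. Taking expectations,
$$
 \frac{\sqrt\ell}4\le j-1<\frac{600T\ell}n.
$$
Since $\ell\le2L$, we conclude that $T>n/(2400\sqrt{2L})>n/(3400\sqrt L)$.
\end{proof}

\section{Concluding remarks}\label{sec:discussion}

The verifier of Lemma~\ref{lem:lift} uses a classical witness. Theorem~\ref{thm:parity-intro} therefore shows that, for parity, a quantum witness saves at most a constant factor in queries over a classical witness of the same length. In addition, the lower bound invokes soundness only for a witness that is accepted at a neighboring input. It remains valid if the witness is promised to lie in any fixed set of pure states. In particular, the same tradeoff holds for several unentangled witnesses of total length $w$.

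For $w=0$, Theorem~\ref{thm:general} says that a $T$-query quantum algorithm, with $T\ge1$, has at most $2^{n-\Omega(n^2/T^2)}$ isolated accepted inputs. Here an input is isolated if it is accepted, and all its neighbors are rejected, with probability at least $2/3$. This is a quantum analogue of the bound $2^{n-n/k}$ of Paturi, Pudl\'ak, and Zane~\cite{PaPZ1999} for the isolated solutions of a $k$-CNF formula.

These bounds cannot be read off from the spectral radius of an induced subgraph, which is the quantity used in~\cite{ABKRT2021}. The separated sets of~\cite{HoWX2026} illustrate the difference.

\begin{example}\label{ex:hamming}
Let $n=2^r\ge4$, and let $W$ consist of the odd vertices of $Q_n$ and the words of the extended Hamming code. The subgraph induced by $W$ has spectral radius $\sqrt n$, whereas Theorem~\ref{thm:weak-intro} gives the lower bound $\Omega(n/\sqrt{\log n})$ for computing parity on $W$.
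\end{example}

\begin{proof}
The code has $2^{n-r-1}$ words of even weight and minimum distance four. The induced subgraph thus consists of disjoint stars $K_{1,n}$ and isolated vertices. Apply Theorem~\ref{thm:weak-intro} (ii) with $L=r+1$.
\end{proof}

Our quantum argument needs many vertices of linear degree. A general set of more than half of the vertices need not contain any, and we have not been able to remove the parity-class hypothesis from Theorem~\ref{thm:weak-intro} (ii).

\begin{problem}\label{prob:weak}
Does every quantum algorithm that computes parity with bounded error on $2^{n-1}+2^{n-L}$ inputs make $\Omega(n/\sqrt L)$ queries?
\end{problem}

Parity has the largest possible sensitivity at every input. A QMA lower bound of larger order than $n^{2/3}$ must therefore use some other property of the function.

\begin{problem}\label{prob:explicit}
Find an explicit Boolean function of $n$ bits with QMA query complexity $\Omega(n^{2/3+\delta})$ for some fixed $\delta>0$. Also, decide whether the factor $\log^{1/3}n$ in the upper bound for majority can be removed.
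\end{problem}

\begin{thebibliography}{99}

\bibitem{AABB2014}
S.~Aaronson, A.~Ambainis, K.~Balodis, and M.~Bavarian,
Weak parity,
in \emph{Proc. ICALP 2014}, Lecture Notes in Comput. Sci. \textbf{8572}, 26--38.

\bibitem{ABKRT2021}
S.~Aaronson, S.~Ben-David, R.~Kothari, S.~Rao, and A.~Tal,
Degree vs. approximate degree and quantum implications of Huang's sensitivity theorem,
in \emph{Proc. STOC 2021}; arXiv:2010.12629.

\bibitem{ALWZ2021}
R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang,
Improved bounds for the sunflower lemma,
\emph{Ann. of Math.} \textbf{194} (2021), 795--815.

\bibitem{Amba2002}
A.~Ambainis,
Quantum lower bounds by quantum arguments,
\emph{J. Comput. System Sci.} \textbf{64} (2002), 750--767.

\bibitem{BBCMW2001}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de Wolf,
Quantum lower bounds by polynomials,
\emph{J. ACM} \textbf{48} (2001), 778--797.

\bibitem{BBBV1997}
C.~H.~Bennett, E.~Bernstein, G.~Brassard, and U.~Vazirani,
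Strengths and weaknesses of quantum computing,
\emph{SIAM J. Comput.} \textbf{26} (1997), 1510--1523.

\bibitem{Bhat1997}
R.~Bhatia,
\emph{Matrix Analysis},
Grad. Texts in Math. \textbf{169}, Springer, 1997.

\bibitem{BBHT1998}
M.~Boyer, G.~Brassard, P.~H{\o}yer, and A.~Tapp,
Tight bounds on quantum searching,
\emph{Fortschr. Phys.} \textbf{46} (1998), 493--505.

\bibitem{CRSV2017}
R.~Chao, B.~W.~Reichardt, C.~Sutherland, and T.~Vidick,
Overlapping qubits,
in \emph{Proc. ITCS 2017}.

\bibitem{DGRT2022}
M.~Dall'Agnol, T.~Gur, S.~Roy Moulik, and J.~Thaler,
Quantum proofs of proximity,
\emph{Quantum} \textbf{6} (2022), 834.

\bibitem{Elda2020}
R.~Eldan,
Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation,
\emph{Probab. Theory Related Fields} \textbf{176} (2020), 737--755.

\bibitem{Grov1996}
L.~K.~Grover,
A fast quantum mechanical algorithm for database search,
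in \emph{Proc. STOC 1996}, 212--219.

\bibitem{HoWX2026}
Z.-M.~Hong, Z.-Y.~Wu, and Z.-J.~Xia,
Graph sensitivity of Cartesian products with matched bridges,
preprint, arXiv:2610.09483, 2026.

\bibitem{HoLS2007}
P.~H{\o}yer, T.~Lee, and R.~\v{S}palek,
Negative weights make adversaries stronger,
in \emph{Proc. STOC 2007}, 526--535.

\bibitem{Huang2019}
H.~Huang,
Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture,
\emph{Ann. of Math.} \textbf{190} (2019), 949--955.

\bibitem{MaWa2005}
C.~Marriott and J.~Watrous,
Quantum Arthur--Merlin games,
\emph{Comput. Complexity} \textbf{14} (2005), 122--152.

\bibitem{PaPZ1999}
R.~Paturi, P.~Pudl\'ak, and F.~Zane,
Satisfiability coding lemma,
\emph{Chicago J. Theoret. Comput. Sci.} (1999), Article 11.

\bibitem{RaSh2004}
R.~Raz and A.~Shpilka,
On the power of quantum proofs,
in \emph{Proc. 19th IEEE Conference on Computational Complexity}, 2004, 260--274.

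\bibitem{ShTh2019}
A.~A.~Sherstov and J.~Thaler,
Vanishing-error approximate degree and QMA complexity,
arXiv:1909.07498, 2019.

\end{thebibliography}
\end{document}
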